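\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}

\title{The order of the number of totients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford determined the order of magnitude of $V(x)$, the number of values of
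Euler's function up to $x$. We give a short proof of his theorem. Both bounds
are reduced to counting squarefree integers whose prime factors obey a system
of linear inequalities, and each exception is accounted for by a factor from a
fixed set with convergent reciprocal sum. Beyond the estimates of Chebyshev and
Mertens, the only arithmetic inputs are the upper bound sieve for at most three
linear forms and a crude bound for smooth numbers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{totient} is a value of Euler's function $\phi$. Let $V(x)$ be the
number of totients not exceeding $x$, and write $\log_k$ for the $k$-fold
iterated logarithm.

\subsection{The order of $V(x)$}

Pillai \cite{Pi} proved that the totients have density zero, and Erd\H os
\cite{E1} that $V(x)=x/(\log x)^{1+o(1)}$. After further work of Erd\H os
\cite{E2}, Erd\H os and Hall \cite{EH1,EH2} and Pomerance \cite{Po}, Maier and
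Pomerance \cite{MP} found an asymptotic formula for the logarithm of
$V(x)(\log x)/x$. Ford \cite{F} then determined $V(x)$ up to a bounded factor.
To state his result, put
\[
a_j=\int_j^{j+1}\log w\,dw=(j+1)\log(j+1)-j\log j-1,
\qquad F(z)=\sum_{j\ge1}a_jz^j .
\]
The $a_j$ are positive and increasing. Let $\rho=0.5425\ldots$ be the root of
$F(\rho)=1$ in $(0,1)$, and set
\[
C=\frac1{2\log(1/\rho)}=0.8178\ldots,\qquad
D=2C\bigl(1+\log F'(\rho)-\log(2C)\bigr)-\frac32=2.1769\ldots,
\]
\[
Z(x)=\exp\bigl\{C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\bigr\}.
\]

\begin{thm}[Ford {\cite[Theorem 1]{F}}]\label{main}
For all large $x$,
\[
V(x)\asymp\frac{x}{\log x}\,Z(x).
\]
\end{thm}

A recent preprint of OpenAI \cite{O} refines this to an asymptotic formula. It
takes Theorem~\ref{main} and the structure theorems of \cite{F} as inputs, so
it does not replace their proofs. The simplest proof of Theorem~\ref{main}
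known to us is the one in the revised version of \cite{F}, to which all our
references point. Our purpose is to give a simpler one. No result of
\cite{F}, \cite{MP} or \cite{O} is assumed. We do not reprove the other
theorems of \cite{F}, which concern multiplicities and the structure of
preimages.

\subsection{Heuristics and plan of the proof}

Let $n=p_0\cdots p_k$ with $p_0>\dots>p_k$, and put $u_i=\log_2p_i$. On the
$\log_2$ scale, the prime factors of a typical $p-1$ have density $1$, so those
of $\phi(n)$ have density $j+1$ between $u_{j+1}$ and $u_j$. The proportion of
integers with so many prime factors is roughly $\exp(-\sum_{j\ge1} a_ju_j)$,
while the proportion of integers shaped like $n$ is roughly $e^{-u_0}$. The
sign of
\[
u_0-a_1u_1-\dots-a_ku_k
\]
should therefore decide whether there is room for the values $\phi(n)$ to be
distinct. The same applies to each tail $p_i\cdots p_k$. Roughly speaking, we
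call $n$ \emph{admissible} if none of these differences is substantially
negative, and \emph{well spaced} if all are substantially positive. Both kinds
of integer have counting function of order $xZ(x)/\log x$.

To pass from integers to totients we use three sets $\sH$, $\sE$ and $\sC$.
They are defined without reference to $x$, and each has a convergent
reciprocal sum. The theorem comes from two facts.
\begin{itemize}
\item Every totient has the form $\phi(d)wh$, with $d$ admissible,
$w\in\sE\cup\{1\}$ and $h\in\sH$.
\item If two different well spaced integers have the same totient, then each
has a divisor in $\sC$.
\end{itemize}
Section~2 deals with shifted primes and with $\sH$. Admissible and well spaced
integers are counted in Section~3. Sections~4 and~5 treat $\sE$ and $\sC$, and
deduce the upper and lower bounds.

\subsection{Relation to earlier proofs}

Much of the framework is inherited. Normal primes go back to Erd\H os
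\cite{E1}, and in quantitative form to \cite{MP} and \cite{F}. The heuristic
above is that of \cite{MP} and \cite{F}. The simplex, the sequence $g_i$ and
the rescaling in Lemma~\ref{admcount} are Ford's, and the computation of the
volume in slack coordinates appears in \cite{O}. Counting solutions of
$\phi(n)=\phi(n')$ by sieving on the largest prime factors of the shifted
primes is the method of Maier and Pomerance, developed further in \cite{F} and
\cite{FP}. Our exponential weights are instances of Rankin's trick.

The savings over \cite{F} come from the following changes.
\begin{enumerate}
\item Normality has no auxiliary parameter, and the primes that are not normal
are split off once and for all. No preliminary upper bound for $V(x)$ is
needed.
\item In the upper bound we cut a preimage where admissibility fails, and sum
over all dimensions. This removes the analysis of the last coordinate and of
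smooth totients \cite[Lemmas 3.9, 3.10, 4.3]{F}.
\item Sums over primes are made \emph{equal} to volumes. One iterated integral
handles the ordering of the coordinates, in place of the determinants and
numerical estimates of \cite[Lemma 3.4]{F}.
\item One multiplicative weight (Lemma~\ref{weight}) controls both $\sE$ and
$\sC$. In the equation $\phi(n)=\phi(n')$ we need not match the sizes of the
primes on the two sides, divide the prime factors into layers, treat small
primes separately, or exclude square factors; compare \cite[Section 5]{F}.
\end{enumerate}
In (4) we also profit from needing less than Ford, who allows $n'$ to be
arbitrary in order to control multiplicities.

\section{Preliminary lemmata}

The letters $p,q,\ell,Q$ denote primes. We write $P^+(n)$ for the greatest
prime factor of $n$, with $P^+(1)=1$, and $\Omega(n,z)$ for the number of prime
factors $\ell\le z$ of $n$, with multiplicity. If $\sA$ is a set of positive
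integers, $\sA(y)$ is the number of its elements up to $y$. Implied constants
are absolute except as shown by subscripts.

\begin{defn}
A function of $y$ is \emph{negligible} if it is
$\ll_A y(\log y)^{-1}(\log_2y)^{-A}$ for every $A>0$ and all large $y$. A set
$\sT$ of positive integers is \emph{thin} if $\sT(y)$ is negligible.
\end{defn}

By partial summation, a thin set has a convergent reciprocal sum. In every
proof that a set is thin, $y$ will be large and $t=\log_2y$.

We quote two standard results. The first is \cite[Theorem III.5.1]{T}.

\begin{lem}\label{smooth}
For $y\ge z\ge2$, the number of $n\le y$ with $P^+(n)\le z$ is
$\ll y\exp\{-\log y/(2\log z)\}$. In particular, it is negligible when
$z=y^{1/t^2}$ and $t=\log_2y$.
\end{lem}

\begin{lem}\label{sieve}
Let $y\ge16$ and $\nu\in\{1,2\}$, and let $A_1,\dots,A_\nu\le y$ be distinct
positive integers. Let $\sQ$ be the set of primes $Q$ for which every $A_iQ+1$
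is prime. Then, for $X>1$,
\[
\sQ(X)\ll\frac{(\log_2y)^3X}{(\log X)^{\nu+1}},\qquad
\sum_{Q\in\sQ,\ Q\ge X}\frac1Q\ll\frac{(\log_2y)^3}{(\log X)^{\nu}}.
\]
\end{lem}

The first estimate is the upper bound sieve for $\nu+1$ linear forms
\cite[Theorems 2.2 and 2.3]{HR}. The singular series is
$\ll(E/\phi(E))^3\ll(\log_2y)^3$, where $E=A_1$ or $E=A_1A_2|A_1-A_2|$. The
second estimate follows from the first by partial summation.

Multiplying a set by a thin set costs only a constant factor, in the following
sense.

\begin{lem}\label{conv}
Let $\sT$ be thin, $x$ large and $z\ge0$. Suppose that $\sA(y)\le Gy/\log(2y)$
for $1\le y\le x$. Then the number of pairs $(d,w)\in\sA\times\sT$ with
$dw\le x$ and $w>z$ is
\[
\ll_{\sT}\frac{Gx}{\log x}\biggl(\frac1{\log_2x}+\sum_{w\in\sT,\ w>z}\frac1w\biggr).
\]
\end{lem}

\begin{proof}
Each $w\le\sqrt x$ lies in $\ll Gx/(w\log x)$ pairs. Each $d\le\sqrt x$ lies in
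$\ll_\sT x/(d\log x\,(\log_2x)^2)$ pairs, and
$\sum_{d\in\sA,\,d\le x}1/d\ll G\log_2x$.
\end{proof}

\begin{defn}
A prime $p$ is \emph{normal} if $p\ge17$ and
\begin{equation}\label{normal}
|\Omega(p-1,z)-\log_2z|\le(\log_2p)^{2/3}\qquad(2\le z\le p).
\end{equation}
Let $\sN$ be the set of products of distinct normal primes, including $1$.
\end{defn}

Comparing $z=P^+(p-1)$ with $z=p$ in \eqref{normal}, we see that a normal prime
satisfies
\begin{equation}\label{largest}
\log_2P^+(p-1)\ge\log_2p-2(\log_2p)^{2/3}.
\end{equation}

\begin{lem}\label{abnormal}
The set of primes that are not normal is thin.
\end{lem}

\begin{proof}
Consider such a prime $p\in(\sqrt y,y]$, and write $p-1=bQ$ with $Q=P^+(p-1)$.
By Lemma~\ref{smooth} we may suppose $Q>y^{1/t^2}$. Then Lemma~\ref{sieve}
allows $\ll t^7y/(b(\log y)^2)$ values of $Q$ for each $b$.

Put $z_h=\exp\exp h$. Take a $z$ violating \eqref{normal}, and round $\log_2z$
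up or down according as $\Omega(p-1,z)$ is too large or too small. This gives
an integer $h\in[0,t+1]$ with
\begin{equation}\label{dev}
|\Omega(b,z_h)-h|\ge\tfrac12t^{2/3}.
\end{equation}
For $\eta=\pm\frac14t^{-1/3}$, an Euler product and Mertens' estimate give
\[
\sum_{b\le y}\frac{e^{\eta(\Omega(b,z_h)-h)}}b
\ll e^{(e^\eta-1-\eta)h}\log y\ll e^{\eta^2t}\log y=e^{t^{1/3}/16}\log y.
\]
If \eqref{dev} holds, the numerator on the left is at least $e^{t^{1/3}/8}$ for
one of the two signs. So the sum of $1/b$ over these $b$ is
$\ll e^{-t^{1/3}/16}\log y$. Summing over $h$ leaves
$\ll t^8e^{-t^{1/3}/16}y/\log y$ primes, a negligible number.
\end{proof}

\begin{lem}\label{Hthin}
Let $\sH$ be the set of values $\phi(n)$, where $n$ runs over the integers that
no normal prime divides exactly once. Then $\sH$ is thin.
\end{lem}

\begin{proof}
By Lemma~\ref{abnormal},
\[
\sum_{w\in\sH}\frac1w\le
\prod_{p\text{ not normal}}\Bigl(1+\frac1{p-1}\Bigr)
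\prod_p\Bigl(1+\sum_{j\ge2}\frac1{\phi(p^j)}\Bigr)<\infty.
\]
Let $w=\phi(n)\le y$ with $n$ as in the statement, and let $p=P^+(n)$. Since
$p\ge P^+(w)$, we may suppose $p>y^{1/t^2}$ by Lemma~\ref{smooth}. If
$p^2\mid n$, then $p(p-1)\mid w$, which leaves $\ll y^{1-1/t^2}$ values of $w$.
Otherwise $p$ is not normal, and $w=(p-1)w'$ with $w'\in\sH$. Given $w'$,
Lemma~\ref{abnormal} allows $\ll_A t^{2-A}y/(w'\log y)$ primes
$p\in(y^{1/t^2},2y/w']$. Now sum over $w'$.
\end{proof}

From here on, an integer $n>1$ in $\sN$ is always written as
\[
n=p_0p_1\cdots p_k,\qquad p_0>\dots>p_k,\qquad u_i=\log_2p_i>1.
\]
Its \emph{type} is the vector $\bU=(U_0,\dots,U_k)$, where
$U_i=\lceil u_i\rceil$. To each type we attach the completely multiplicative
function $f_\bU\ge1$ given by
\[
f_\bU(\ell)=1+\#\{1\le j\le k:\ \log_2\ell\le U_j\}.
\]
The next lemma is the source of the numbers $a_j$. We abbreviate
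\[
\Delta=t^{2/3}(\log t)^2.
\]

\begin{lem}\label{weight}
Let $t$ be large. The integers $n\in\sN$ with $u_0\le t+1$ and $k\ll\log t$
fall into $e^{O(\Delta)}$ types. If such an $n$ has type $\bU$, then
\[
\log f_\bU(\phi(n))=\sum_{j=1}^k(a_j+1)U_j+O(\Delta).
\]
The same holds for the completely multiplicative function $f_\bU^*$ that equals
$1$ at primes $\ell\le t$ and agrees with $f_\bU$ at all other primes.
\end{lem}

\begin{proof}
There are $t^{O(\log t)}$ types. Put $y_j=\exp\exp U_j$. The $y_j$ are
non-increasing, so $f_\bU(\ell)$ is the product of $1+1/j$ over those
$1\le j\le k$ with $\ell\le y_j$. By \eqref{normal},
$\Omega(p_i-1,y_j)=\min(U_i,U_j)+O(t^{2/3})$. Hence
\[
\log f_\bU(\phi(n))=\sum_{j=1}^k\Omega(\phi(n),y_j)\log\frac{j+1}j
=\sum_{j=1}^k\Bigl((j+1)U_j+\sum_{i>j}U_i\Bigr)\log\frac{j+1}j+O(\Delta).
\]
The total coefficient of $U_j$ is $(j+1)\log\frac{j+1}j+\log j=a_j+1$. Passing
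to $f_\bU^*$ changes the logarithm by at most $\Omega(\phi(n),t)\log(k+1)$,
which is $O(\Delta)$ by \eqref{normal}.
\end{proof}

\section{The fundamental simplex}

The \emph{slacks} of a real vector $\bxi=(\xi_0,\dots,\xi_k)$ are the numbers
\[
s_i(\bxi)=\xi_i-\sum_{j=1}^{k-i}a_j\xi_{i+j}\qquad(0\le i\le k).
\]
Changing each coordinate by $O(1)$ changes $s_i$ by $O((k-i+1)^2)$. For
$n\in\sN$ with $n>1$, we put $s_i(n)=s_i(u_0,\dots,u_k)$.

\begin{defn}
An integer $n\in\sN$ is \emph{admissible} if $s_i(n)\ge-u_i^{3/4}$ for all $i$,
and \emph{well spaced} if $s_i(n)\ge u_i^{3/4}$ for all $i$. The integer $1$
has both properties.
\end{defn}

Both conditions hold automatically at $i=k$. Since the $a_j$ are positive and
increasing, deleting a prime from $n$ cannot decrease the slack attached to
another prime. Thus \emph{both properties pass to divisors}.

\begin{lem}\label{growth}
Let $\beta=\sqrt{5/4}$. If $n>1$ is admissible, then $u_i\gg\beta^{k-i}$ for
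all $i$, and
\[
k\ll\log(2u_0),\qquad \log n\ll\log p_0,\qquad n\ll\phi(n).
\]
\end{lem}

\begin{proof}
For $i\le k-2$ we have $(a_1+a_2)u_{i+2}\le u_i+u_i^{3/4}$, and
$a_1+a_2=3\log3-2>1.29$. So $u_{i+2}\le\frac45u_i\le u_i-1$ once $u_i$ exceeds
a suitable constant. The primes are distinct, so this excludes only $O(1)$
indices, at the end of the list. The bounds for $u_i$ and $k$ follow. For the
indices not excluded we have $\log p_{i+2}\le e^{-1}\log p_i$, whence
$\log n\ll\log p_0$. Finally $\sum1/p_i\le\sum1/u_i\ll1$, so $n\ll\phi(n)$.
\end{proof}

Let $\sS_k(t)$ be the set of $(\xi_1,\dots,\xi_k)$ for which every slack of
$(t,\xi_1,\dots,\xi_k)$ is non-negative. Define $g_0=1$ and
$g_i=\sum_{j=1}^ia_jg_{i-j}$ for $i\ge1$. This recurrence says precisely that
$\xi_0=\sum_{i=0}^kg_is_i(\bxi)$. The map
$(\xi_1,\dots,\xi_k)\mapsto(s_1,\dots,s_k)$ is triangular with determinant $1$,
and it carries $\sS_k(t)$ onto the simplex $s_i\ge0$,
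$\sum_{i\ge1}g_is_i\le t$. So the volume of $\sS_k(t)$ is
\[
T_k(t)=\frac{t^k}{k!\,g_1\cdots g_k}\qquad(T_0=1).
\]

The size of $g_i$ comes from the usual renewal argument. We have
$\sum g_iz^i=1/(1-F(z))$ near $0$. The function $F$ is analytic for $|z|<1$,
and $\operatorname{Re}F(z)<1$ when $|z|\le\rho$ and $z\ne\rho$. Hence, with
$\lambda=1/(\rho F'(\rho))$, the function $1/(1-F(z))-\lambda/(1-z/\rho)$ is
analytic on a disc about $0$ of radius greater than $\rho$. Therefore
$g_i=\lambda\rho^{-i}(1+O(\theta^i))$ for some $\theta<1$. As every $g_i$ is
positive,
\begin{equation}\label{g}
g_i\asymp\rho^{-i},\qquad g_1\cdots g_k\asymp\lambda^k\rho^{-k(k+1)/2}.
\end{equation}

For the rest of this section $x$ is large, and
\[
t=\log_2x,\qquad T_k=T_k(t),\qquad L=\lfloor2C(\log_3x-\log_4x)\rfloor.
\]
Note that $t\rho^L\asymp L$.

\begin{lem}\label{Tk}
We have $\sum_{k\ge0}T_k\asymp T_L\asymp Z(x)$, and $\sum_{j\le k}T_j\ll T_k$
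uniformly for $k\le L$. For each fixed integer $M\ge0$ and large $x$, we have
$T_{L-M}\gg_MZ(x)$.
\end{lem}

\begin{proof}
By \eqref{g}, $T_k/T_{k-1}=t/(kg_k)\asymp\rho^{k-L}L/k$. Thus $T_{L+h}/T_L$,
and also $T_{k-h}/T_k$ for $h\le k\le L$, are at most
$e^{O(h)}\rho^{h^2/2}$, while $T_{L-M}\gg_MT_L$. It remains to show that
$T_L\asymp Z(x)$.

Put $\tau=\log_3x$. By \eqref{g} and Stirling's formula,
$\log T_L=\psi(L)+O(1)$, where
\[
\psi(\kappa)=\kappa(\tau-\log\kappa+1-\log\lambda)
-\frac{\kappa(\kappa+1)}{4C}-\frac12\log\kappa.
\]
Since $\psi'$ is bounded on $[L,L+1]$, we may replace $L$ by
$\kappa=2C(\tau-\log\tau)$. For this value,
$\kappa\log\kappa=\kappa\log(2C\tau)-2C\log\tau+O(1)$. Also
$-\log\lambda=\log F'(\rho)-1/(2C)$. Hence
\[
\psi(\kappa)=C(\tau-\log\tau)^2+D(\tau-\log\tau)+(2C-\tfrac12)\log\tau+O(1)
=\log Z(x)+O(1).\qedhere
\]
\end{proof}

To convert sums over primes into volumes, give each normal prime $p$ a
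half-open interval $I_p$ of length $1/p$. Lay these intervals end to end in
increasing order of $p$, starting from $1$. By Mertens' estimate and
Lemma~\ref{abnormal}, they partition $[1,\infty)$, and
\begin{equation}\label{tile}
\xi=\log_2p+O(1)\qquad(\xi\in I_p).
\end{equation}
The sum of $1/(p_1\cdots p_k)$ over any set of $k$-tuples of normal primes is
then the volume of the union of the corresponding \emph{boxes}
$I_{p_1}\times\dots\times I_{p_k}$.

\begin{lem}\label{admcount}
Uniformly for $K\ge0$ and $1\le y\le x$, the number of admissible $n\le y$ with
at most $K+1$ prime factors is
\[
\ll\frac y{\log(2y)}\sum_{k\le K}T_k.
\]
\end{lem}

\begin{proof}
As $T_0=1$, we may suppose that $y\ge16$ and $n>\sqrt y$. Then
$\log p_0\asymp\log y$ by Lemma~\ref{growth}. So each tuple $(p_1,\dots,p_k)$
that occurs allows $\ll y/(p_1\cdots p_k\log y)$ choices of $p_0$. It suffices
to show that, for each $k\ge1$, the boxes of these tuples have total volume
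$\ll T_k$.

Let $(\xi_1,\dots,\xi_k)$ lie in such a box, and put $\xi_0=\log_2y$. By
\eqref{tile} and Lemma~\ref{growth}, we have $\xi_i=u_i+O(1)$ and
$\xi_i\asymp u_i\gg\beta^{k-i}$ for $0\le i\le k$. Therefore
\[
s_i(\bxi)\ge-u_i^{3/4}-O((k-i)^2)\ge-\varepsilon_{k-i}\,\xi_i\qquad(0\le i<k),
\]
where $\varepsilon_m$ is a large constant multiple of $\beta^{-m/4}$. Put
$\Pi_i=\prod_{0\le h<i}(1+\varepsilon_{k-h})$. Since
$\Pi_{i+j}\ge(1+\varepsilon_{k-i})\Pi_i$ for $j\ge1$, the point
$(\xi_1/\Pi_1,\dots,\xi_k/\Pi_k)$ lies in $\sS_k(\log_2y)$. The total volume is
thus at most
\[
\Pi_1\cdots\Pi_k\,T_k=T_k\prod_{m=1}^k(1+\varepsilon_m)^m\ll T_k.\qedhere
\]
\end{proof}

A lower bound needs one more idea. Since $a_1<1$, the coordinates of a point of
$\sS_k(t)$ need not decrease. We exhibit a part of the simplex, of comparable
volume, on which they do. The integral below expresses the classical fact that
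ratios of consecutive uniform order statistics are independent.

\begin{lem}\label{spacedcount}
There is an absolute constant $c_0>0$ with the following property. For every
$z$ there is an integer $M\ge0$ such that, if $x\ge x_0(z)$ and $k=L-M$, then
at least $c_0T_k\,x/\log x$ well spaced integers $n\le x$ have exactly $k+1$
prime factors, all greater than $z$.
\end{lem}

\begin{proof}
Let $\gamma\in(0,1)$ be a small absolute constant, chosen below, and put
$\delta_m=\gamma/(2m^3)$. With $\sigma_0=t$, consider the points
$(\sigma_1,\dots,\sigma_k)$ satisfying
\begin{equation}\label{sigma}
(1-\gamma)\sigma_i\le\sigma_{i+1}\le(1-\delta_{k-i})\sigma_i\qquad(0\le i<k).
\end{equation}
Integrating over $\sigma_k,\dots,\sigma_1$ in turn shows that their volume is
\[
\frac{t^k}{k!}\prod_{m=1}^k\bigl((1-\delta_m)^m-(1-\gamma)^m\bigr).
\]
The factors lie in $(0,1)$ and are $1-O_\gamma(m^{-2})$, so the product is at
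least some $2\eta=2\eta(\gamma)>0$. The points with $\sigma_k<\eta t/k$ have
volume at most $(\eta t/k)\,t^{k-1}/(k-1)!$. We discard them, and retain a set
of volume at least $\eta t^k/k!$.

For a retained point, put $r_i=(\sigma_i-\sigma_{i+1})/g_i$ for $0\le i<k$ and
$r_i=0$ for $i\ge k$. Define an infinite sequence by
\[
\xi_i=\rho^i\sigma_k+\sum_{j\ge i}g_{j-i}r_j\qquad(i\ge0).
\]
Then $\xi_0=t$. From $F(\rho)=1$ and the recurrence for $g_i$,
\begin{equation}\label{rec}
\xi_i=r_i+\sum_{j\ge1}a_j\xi_{i+j}\qquad(i\ge0).
\end{equation}
By \eqref{g}, we have $\xi_i\asymp\rho^i\sigma_i$ for $i\le k$ and
$r_i\asymp\rho^i(\sigma_i-\sigma_{i+1})$ for $i<k$. So \eqref{sigma} gives
$\delta_{k-i}\ll r_i/\xi_i\ll\gamma$ for $i<k$, with constants independent of
$\gamma$. Fix $\gamma$ so that $r_i\le\frac12a_1\xi_i$ for all $i$. Since the
$a_j$ increase, \eqref{rec} yields
\begin{equation}\label{order}
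\xi_i\ge a_1\xi_{i+1}+(\xi_{i+1}-r_{i+1})\ge(1+\tfrac12a_1)\xi_{i+1}\ge1.1\,\xi_{i+1}.
\end{equation}
Moreover, as $\sigma_k\gg t/L\asymp\rho^{-L}$,
\begin{equation}\label{big}
\xi_i\gg\rho^{-M-(k-i)}\qquad(0\le i\le k).
\end{equation}
The linear map $(\sigma_1,\dots,\sigma_k)\mapsto(\xi_1,\dots,\xi_k)$ is
triangular, with diagonal entries $1/g_1,\dots,1/g_{k-1}$ and
$\rho^k\asymp1/g_k$. So the image of the retained set has volume $\gg T_k$.

Now let $M$ be large in terms of $z$. By \eqref{big}, each point of the image
lies in a box $I_{p_1}\times\dots\times I_{p_k}$. The sum of
$1/(p_1\cdots p_k)$ over the boxes that arise is $\gg T_k$. For each of them
$\log_2p_1\le t/1.1+O(1)$, and likewise for $p_2,\dots,p_k$, so
$p_1\cdots p_k\le x^{1/3}$. By Chebyshev's estimate and Lemma~\ref{abnormal},
there are $\gg x/(p_1\cdots p_k\log x)$ normal primes $p_0$ with
$\sqrt x<p_0\le x/(p_1\cdots p_k)$. None of these constants depends on $M$.

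It remains to check the integers $n=p_0\cdots p_k$ so obtained. We have
$\log_2p_i=\xi_i+O(1)$ for $0\le i\le k$. Hence $p_0>\dots>p_k>z$ by
\eqref{order} and \eqref{big}, and in particular different tuples give
different $n$. For $m=k-i\ge1$, \eqref{rec} gives $s_i(n)\ge r_i-O(m^2)$. By
\eqref{big},
\[
r_i\gg\xi_i/m^3\gg\rho^{-M/4}m^2u_i^{3/4}.
\]
So $n$ is well spaced when $M$ is large.
\end{proof}

\section{The upper bound for $V(x)$}

Call $c\in\sN$ \emph{critical} if it is not admissible but all its proper
divisors are. Let $\sE$ be the set of positive integers $w$ such that
\[
\phi(c)\mid w\quad\text{and}\quad P^+(w)\le P^+(c)
\]
for some critical $c$.

\begin{lem}\label{Ethin}
The set $\sE$ is thin.
\end{lem}

\begin{proof}
Let $w\le y$ belong to $\sE$, and let $c=p_0\cdots p_k$ be a corresponding
critical integer. By Lemma~\ref{smooth} we may suppose $p_0>y^{1/t^2}$, where
$t=\log_2y$. Also $p_0\le y+1$, so $t-2\log t\le u_0\le t+1$. Since $c/p_0$ is
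admissible, we have $k\ll\log t$, and the inequality that fails for $c$ is the
one with $i=0$. Hence the type $\bU$ of $c$ satisfies
\begin{equation}\label{crowded}
\sum_{j=1}^ka_jU_j>u_0+u_0^{3/4}\ge t+t^{3/4}-O(\log t).
\end{equation}

Fix $\bU$, and let $f=f_\bU^*$. By Lemma~\ref{weight}, each $w$ arising from
this type has
\[
f(w)\ge f(\phi(c))\ge\exp\Bigl\{\sum_{j=1}^k(a_j+1)U_j-O(\Delta)\Bigr\}.
\]
On the other hand, $\mu*f$ is non-negative, with value
$(f(\ell)-1)f(\ell)^{j-1}$ at $\ell^j$. As $f(\ell)\le k+1\ll\log t$, Mertens'
estimate gives
\[
\sum_{v\le y}f(v)\le y\sum_{d\ge1}\frac{(\mu*f)(d)}d
=y\prod_{\ell>t}\Bigl(1+\frac{f(\ell)-1}{\ell-f(\ell)}\Bigr)
\le y\exp\Bigl\{\sum_{j=1}^kU_j+O(\log t)\Bigr\}.
\]
By \eqref{crowded}, the number of such $w$ is therefore at most
$y\exp\{-t-t^{3/4}+O(\Delta)\}$. This remains negligible after summing over the
$e^{O(\Delta)}$ types.
\end{proof}

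\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Every totient equals $\phi(n)h$ with $n\in\sN$ and $h\in\sH$: take for $n$ the
product of the normal primes that divide a given preimage exactly once.

If $n$ is admissible, put $d=n$. If not, then $n$ has a critical divisor.
Choose one, $c$, with $P^+(c)$ as large as possible, and let $d$ be the product
of the prime factors of $n$ that exceed $P^+(c)$. Then $d$ has no critical
divisor, so it is admissible, and $\phi(n/d)\in\sE$. Consequently every totient
has the form
\[
\phi(d)\,w\,h,\qquad d\text{ admissible},\quad w\in\sE\cup\{1\},\quad h\in\sH.
\]

We have $d\ll\phi(d)$ by Lemma~\ref{growth}, and $Z(x)$ changes by a bounded
factor when $x$ does. So Lemmas~\ref{Tk} and~\ref{admcount} show that the set
of values $\phi(d)$ has counting function $\ll Z(x)y/\log(2y)$ for
$1\le y\le x$. By Lemma~\ref{conv} with $z=0$, a bound of this form survives
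multiplication by a thin set. Applying this to $\sE\cup\{1\}$ and then to $\sH$
gives $V(x)\ll xZ(x)/\log x$.
\end{proof}

\section{The lower bound for $V(x)$}

Let $\sC$ be the set of well spaced $n>1$ for which there is a well spaced
$n'$, coprime to $n$, with $\phi(n')=\phi(n)$.

\begin{lem}\label{Cthin}
The set $\sC$ is thin.
\end{lem}

\begin{proof}
It suffices to count the pairs $(n,n')$ with $\sqrt y<n\le y$. Write
$n=p_0\cdots p_k$ and $n'=q_0\cdots q_{k'}$ with the primes decreasing, so that
\[
v:=(p_0-1)\cdots(p_k-1)=(q_0-1)\cdots(q_{k'}-1)\le y.
\]
Let $t=\log_2y$. By Lemma~\ref{growth}, $\log_2p_0$ and $\log_2q_0$ lie between
$t-O(1)$ and $t+1$, and $k,k'\ll\log t$. Fix the types $\bU$ and $\bU'$ of $n$
and $n'$. There are $e^{O(\Delta)}$ choices, and since $n'$ is well spaced,
\begin{equation}\label{slackU}
s_0(\bU')\ge t^{3/4}-O(\Delta).
\end{equation}

We first single out the variables to be sieved. List the prime factors of $v$,
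with multiplicity, in a non-decreasing row. Distribute the entries of the row
among the numbers $p_i-1$ according to their factorizations, and mark the last
entry that each number receives. Do the same for the numbers $q_j-1$. Let
$Q_1\le\dots\le Q_r$ be the entries marked at least once, in the order of the
row, and let $b$ be the product of the others. Then
\[
p_i-1=b_i\prod_{h\in B_i}Q_h,\qquad q_j-1=b_j'\prod_{h\in B_j'}Q_h,\qquad
b=b_0\cdots b_k=b_0'\cdots b_{k'}',
\]
where $(B_i)$ and $(B_j')$ are two partitions of $\{1,\dots,r\}$ into non-empty
blocks. Since $r\le k+k'+2\ll\log t$, there are $e^{O(\Delta)}$ choices for $r$
and the blocks. Fix these as well.

Say that a block \emph{ends} at its largest element. If $B_i$ ends at $h$, then
$Q_h=P^+(p_i-1)$, and similarly for $B_j'$. The number $\nu_h$ of blocks ending
at $h$ is $1$ or $2$, with at most one from each partition, and $\nu_r=2$. Give
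$B_i$ the weight $U_i$ and $B_j'$ the weight $U_j'$, and let $W_h$ be the total
weight of the blocks ending at $h$. Then, using \eqref{largest},
\begin{equation}\label{W}
\sum_{h=1}^rW_h=\sum_{i=0}^kU_i+\sum_{j=0}^{k'}U_j',\qquad
\log_2Q_h\ge\frac{W_h}{\nu_h}-O(t^{2/3}).
\end{equation}

Next we count the $Q_h$ for given $b_i$ and $b_j'$. Suppose that
$Q_1,\dots,Q_{h-1}$ are also given, and that these values occur together in
some solution. Each block ending at $h$ requires a number $AQ_h+1$ to be prime,
where $A\le y$ is already determined. If there are two such blocks, their
coefficients $A$ differ, because no $p_i$ equals a $q_j$. By Lemma~\ref{sieve}
and \eqref{W}, the possible values of $Q_h$ satisfy
\begin{equation}\label{Qh}
\sum\frac1{Q_h}\le\exp\{-W_h+O(t^{2/3})\}.
\end{equation}
For $h=r$ we use instead the bound $Q_r\le X:=y/(bQ_1\cdots Q_{r-1})$. As
$Q_r\ge P^+(p_0-1)$, we have $\log_2X\ge t-O(t^{2/3})$ by \eqref{largest}. Also
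$W_r\le2t+O(1)$. So Lemma~\ref{sieve} bounds the number of values of $Q_r$ by
\[
X\exp\{-3t+O(t^{2/3})\}\le\frac X{\log y}\exp\{-W_r+O(t^{2/3})\}.
\]
Now sum over $Q_{r-1},\dots,Q_1$, in this order, using \eqref{Qh}. The number of
solutions with the given $b_i$ and $b_j'$ is at most
\begin{equation}\label{givenb}
\frac y{b\log y}\exp\Bigl\{-\sum_{i=0}^kU_i-\sum_{j=0}^{k'}U_j'+O(\Delta)\Bigr\}.
\end{equation}

Finally we sum over the $b_j'$ and then the $b_i$. A prime factor $\ell$ of $b$
can be placed only in $b_0'$ or in a $b_j'$ with $\log_2\ell\le U_j'$. So for
given $b$ there are at most $f_{\bU'}(b)$ choices of $(b_0',\dots,b_{k'}')$. If
$b$ occurs in a solution, then $b\mid\phi(n')$, and Lemma~\ref{weight} gives
\[
f_{\bU'}(b)\le f_{\bU'}(\phi(n'))\le
\exp\Bigl\{\sum_{j=1}^{k'}(a_j+1)U_j'+O(\Delta)\Bigr\}.
\]
Since $P^+(b_i)\le\exp\exp U_i$, Mertens' estimate gives
\[
\sum_{b_0,\dots,b_k}\frac1{b_0\cdots b_k}\le
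\exp\Bigl\{\sum_{i=0}^kU_i+O(\log t)\Bigr\}.
\]
Combining these two bounds with \eqref{givenb} and \eqref{slackU}, we find at
most
\[
\frac y{\log y}\exp\{-s_0(\bU')+O(\Delta)\}\le
\frac y{\log y}\exp\{-t^{3/4}+O(\Delta)\}
\]
solutions. This remains negligible after summing over the types and blocks.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We return to the notation of Section~3, so that $T_k=T_k(\log_2x)$. Let $z$ be
a large constant. Take $M$ and $k=L-M$ as in Lemma~\ref{spacedcount}, and let
$\sB$ be the set of integers counted there. Thus $|\sB|\ge c_0T_k\,x/\log x$.

Suppose that $n,n'\in\sB$ are distinct and $\phi(n)=\phi(n')$. Put
$d=\gcd(n,n')$. Then $n/d$ and $n'/d$ are coprime, well spaced and greater than
$1$, and they have the same totient. So $n=dw$, where $w\in\sC$, $w>z$, and $d$
is admissible with at most $k$ prime factors. By Lemmas~\ref{Tk}
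and~\ref{admcount}, the set of such $d$ satisfies the hypothesis of
Lemma~\ref{conv} with $G\ll T_k$. By Lemmas~\ref{conv} and~\ref{Cthin}, the
number of such $n$ is
\[
\ll\frac{T_k\,x}{\log x}\biggl(\frac1{\log_2x}+\sum_{w\in\sC,\ w>z}\frac1w\biggr).
\]
Neither $c_0$ nor the implied constant depends on $z$, and the series
converges. We may therefore fix $z$, and with it $M$, so that this number is at
most $\frac12|\sB|$ for all large $x$. The remaining members of $\sB$ have
distinct totients, all at most $x$. By Lemma~\ref{Tk},
\[
V(x)\ge\tfrac12|\sB|\gg\frac x{\log x}\,T_{L-M}\gg\frac x{\log x}\,Z(x).\qedhere
\]
\end{proof}

\end{document}
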